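\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\scrO{\mathcal{O}}
\def\hY{\widetilde{Y}}
\def\Res{\operatorname{Res}}

\title{Jacobian syzygies and deformations of I-surfaces with elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman and Griffiths studied when the deformations of an I-surface with simple elliptic and cusp singularities are versal for its singular points. They work on the minimal resolution, one birational type at a time. We give a short proof of their theorem using the equation of the branch curve. The obstruction to versality is dual to the space of derivations of degree two which annihilate this equation, and these are controlled by B\'ezout's theorem and by restriction to a line or a conic. Several general position hypotheses become unnecessary. For two cusps on a surface birational to an Enriques surface, an example shows that the theorem needs an extra hypothesis, which we supply.
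\end{abstract}

\maketitle

\section*{Introduction}

To describe a compactified moduli space near a boundary point, one needs to know whether the singularities of the corresponding variety can be deformed freely and independently. If they can, the boundary is locally governed by the discriminants of the singularities. For surfaces of general type no general vanishing theorem guarantees this, and even the surfaces with the smallest invariants require individual study. We consider the following degenerations of surfaces with $K^2=1$ and $p_g=2$.

\begin{definition}
In this paper, an \textsl{I-surface} is a normal projective Gorenstein surface $Y$ over $\Cee$, with $\omega_Y$ ample, $\omega_Y^2=1$ and $h^0(Y;\omega_Y)=2$, whose singular points $p_1,\dots,p_k$, $k\geq 1$, are all simple elliptic singularities or cusps. We write $\pi\colon \hY\to Y$ for the minimal resolution and $D_i$ for the reduced exceptional curve over $p_i$. The \textsl{multiplicity} of $p_i$ is $m_i=-D_i^2$. The \textsl{length} $r_i$ of a cusp is the number of components of $D_i$.
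\end{definition}

The smooth surfaces with these invariants were described by Horikawa \cite{Hor}. For the singular ones, our starting point is the same as that of \cite{FG}, namely the following result of Franciosi, Pardini and Rollenske \cite[Theorem 4.1]{FPR1}, \cite[Theorem 3.3 and Proposition 4.3]{FPR2}.

\begin{theorem}\label{FPR}
An I-surface is a hypersurface $w^2=f(x_0,x_1,y)$ in $\Pee(1,1,2,5)$, where $f$ has degree $10$ and is monic of degree $5$ in $y$. Moreover $k\le 3$, each $m_i$ is $1$ or $2$, and:
\begin{enumerate}
\item[\rm(i)] If $k\le 2$, then $\hY$ is a regular surface. If $k=2$, then $\hY$ is rational, or else $m_1=m_2=1$ and $\hY$ is a blown up Enriques surface.
\item[\rm(ii)] If $k=3$, then $\hY$ is birationally ruled over an elliptic curve, and at most one $m_i$ is $2$. \qed
\end{enumerate}
\end{theorem}

In case (ii), $\hY$ contains no cycle of rational curves, so all three points are simple elliptic.

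Let $\delta$ be the codimension of the image of $\mathbb{T}^1_Y\to H^0(Y;T^1_Y)$. The deformations of $Y$ are unobstructed, so they are versal for the singular points exactly when $\delta=0$. Let $\tau=\dim H^0(Y;T^1_Y)$ be the total Tjurina number. A simple elliptic point contributes $11-m_i$ to $\tau$, and a cusp contributes $10-m_i+r_i$.

At a simple elliptic point, the equisingular deformations form a smooth curve in the local deformation space. Its tangent line is the socle $\Cee s_i$ of the Tjurina algebra. For a set $I$ of simple elliptic points, we call $Y$ \textsl{versal modulo $I$} if $\mathbb{T}^1_Y$ maps onto $H^0(Y;T^1_Y)/\sum_{p_i\in I}\Cee s_i$. By the implicit function theorem, the deformations of $Y$ which are equisingular along $I$ are then versal for the remaining singular points.

The general position conditions refer to the branch curve $B=\{f=0\}$ on the quadric cone $\Pee(1,1,2)$. A point with $m_i=2$ is a quadruple point of $B$. We call it \textsl{transverse} if the line of the cone through it is not tangent to $B$ there. A point with $m_i=1$ is a triple point of $B$ with a single tangent direction. If $m_1=1$ and $k\ge 2$, there is a unique smooth conic $\Gamma$ on the cone which has this direction at $p_1$ and passes through $p_2$.

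\begin{theorem}\label{main}
Let $Y$ be an I-surface.
\begin{enumerate}
\item[\rm(i)] If $\tau\le 23$, then $\delta=0$.
\item[\rm(ii)] Whatever the value of $\tau$, we have $\delta=0$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $Y$ has a transverse cusp of multiplicity $2$;
\item[\rm(b)] $Y$ has two cusps, $(m_1,m_2)=(1,2)$, and $\Gamma\not\subseteq B$;
\item[\rm(c)] $Y$ has two cusps, $\hY$ is a blown up Enriques surface, and $r_1r_2\neq 16$.
\end{enumerate}
\item[\rm(iii)] If $k\le 2$ and $p_i$ is simple elliptic, then $Y$ is versal modulo $p_i$.
\item[\rm(iv)] If $k=3$, then $\delta=2$ and $Y$ is versal modulo any two of its singular points. Let $Y_t$ be a small deformation which smooths $p_3$ and is equisingular at $p_1,p_2$. Then $\hY_t$ is a blown up Enriques surface if $m_1=m_2=1$ and $D_3$ is not a section of the ruling of $\hY$, and it is rational otherwise. If $m_3=2$, then $D_3$ is not a section.
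\end{enumerate}
\end{theorem}

This gives the cases of the ``Ideal Theorem'' established by Friedman and Griffiths \cite{FG}, as we check one by one in \S\ref{compare}. There are two qualifications. First, \cite[Theorem 4.16]{FG} asserts (ii)(c) without the condition $r_1r_2\ne16$. That statement is false: Example~\ref{counter} has $r_1=r_2=4$ and $\delta\neq0$. Second, the wording of \cite[Theorem 4.6]{FG} admits one non-transverse configuration which the proof given there does not treat. We cover that configuration only when $\tau\le23$; see Remark~\ref{tacnode}. On the other hand, (i) needs none of the hypotheses made in \cite{FG} on singular fibers of elliptic fibrations, and (iii) needs no general position hypothesis at all.

The proof in \cite{FG} constructs a birational model of $\hY$ for each stratum and establishes a vanishing theorem on each model. Its authors ask for a more uniform method, and suggest that special cases could be handled through the equation $f$. We use $f$ throughout. The number $\delta$ is the dimension of the space of derivations $\theta$ of degree $2$ with $\theta f=0$. If such a $\theta\ne0$ exists, B\'ezout's theorem gives $\tau\geq 24$. If $\theta$ vanishes at a singular point, as it must at a cusp, then with two exceptions it is divisible by the equation of the line through that point, and the quotient is a holomorphic $1$-form on $\hY$.

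The first two steps adapt known ideas about hypersurfaces in $\Pee^n$. The duality between syzygies and failure of versality, by way of the Cayley--Bacharach theorem, is due to du Plessis \cite{duP} and Dimca \cite{Dim13}; see \cite[\S2]{Dim19} for an account. Du Plessis also related the nonvanishing of a syzygy at a singular point to topological versality. The inequality $\tau\ge24$ is a weighted analogue of a bound of du Plessis and Wall \cite{dPW}. In the Enriques case we use the conic $\Gamma$, which comes from \cite[\S4.2]{FPR2}, and an instance of the Camacho--Sad index formula \cite{CS}. No result of \cite{FG} is used in the proof of Theorem~\ref{main}.

Section~\ref{syz} sets up the duality, and Section~\ref{small} proves (i). Section~\ref{local} studies a syzygy near a singular point. Section~\ref{two} deduces (ii) and (iii) and gives the counterexample, and Section~\ref{three} proves (iv). Section~\ref{compare} contains the comparison with \cite{FG}.

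\subsection*{Notation and conventions}
Let $S=\Cee[x_0,x_1,y]$, graded with weights $1,1,2$. The partial derivatives of $f$ are $f_0,f_1,f_y$. Since $Y$ is normal, $f$ is squarefree; being monic in $y$, it is prime to $f_y$. We identify the $p_i$ with the singular points of $B$. We put $L=\pi^*\omega_Y$ and $D=\sum_iD_i$, so that $K_{\hY}=L-D$. Recall that $\omega_Y=\scrO_Y(1)$ and that $H^1(Y;\scrO_Y(j))=0$ for all $j$.

\section{Deformations and syzygies}\label{syz}

\subsection{Deformations of the equation}
Let $Z\subseteq W$ be the subschemes of the cone defined by $(f_0,f_1,f_y)$ and by $(f,f_y)$. They avoid the vertex, $Z$ has length $\tau$, and $W$ has length $10\cdot 8/2=40$. The following standard computation also appears in \cite[\S1.6]{FG}.

\begin{lemma}\label{embedded}
The deformations of $Y$ are unobstructed, and $\mathbb{T}^1_Y$ and $S_{10}$ have the same image in $H^0(Y;T^1_Y)=H^0(\scrO_Z(10))$.
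\end{lemma}
\begin{proof}
Let $T$ be the restriction to $Y$ of the tangent sheaf of $\Pee(1,1,2,5)$. By the Euler sequence
\begin{equation}\label{euler}
0\to\scrO_Y\to\scrO_Y(1)^2\oplus\scrO_Y(2)\oplus\scrO_Y(5)\to T\to0
\end{equation}
and Serre duality, $H^1(Y;T)$ is dual to the cokernel of $(x_0,x_1)\colon H^0(\scrO_Y)^2\to H^0(\scrO_Y(1))$, which is zero. By the conormal sequence, $H^0(\scrO_Y(10))=S_{10}\oplus wS_5$ therefore maps onto $\mathbb{T}^1_Y$. So the family of hypersurfaces, whose base is smooth, has surjective Kodaira--Spencer map. Finally, $wS_5$ maps to zero in $T^1_Y$.
\end{proof}

\subsection{Duality}
For $j\le2$, let $\Theta_j$ be the space of derivations
$$\theta=A_0\partial_{x_0}+A_1\partial_{x_1}+A_2\partial_y,\qquad A_0,A_1\in S_{j+1},\quad A_2\in S_{j+2},$$
such that $\theta f=0$. Put $P=x_0A_1-x_1A_0$.

\begin{lemma}\label{P}
The map $\theta\mapsto P$ is an isomorphism from $\Theta_2$ onto $\{P\in S_4: Pf_0,\,Pf_1\in(f,f_y)\}$.
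\end{lemma}
\begin{proof}
Work modulo $f_y$. Then $f$ is not a zero divisor, and a congruence in degree less than $8$ is an equality. From $A_0f_0+A_1f_1\equiv0$ and Euler's relation $x_0f_0+x_1f_1\equiv10f$, we get
$$Pf_0\equiv10A_1f,\qquad Pf_1\equiv-10A_0f.$$
Conversely, given $P$ in the stated space, these congruences define $A_0,A_1\in S_3$ uniquely. They imply $f\cdot(A_0f_0+A_1f_1)\equiv0$ and $f\cdot(x_0A_1-x_1A_0)\equiv fP$. Canceling $f$, we obtain a unique $A_2$ with $\theta f=0$, and we see that $\theta\mapsto P$.
\end{proof}

In the chart $x_0=1$, with $x=x_1$, subtracting $A_0$ times the Euler derivation from $\theta$ gives a vector field $v$ tangent to $B$:
\begin{equation}\label{field}
v=P\partial_x+Q\partial_y,\qquad vf=Rf,\qquad\text{where } P=A_1-xA_0,\quad Q=A_2-2yA_0,\quad R=-10A_0.
\end{equation}
Because $j\le2$, we have
\begin{equation}\label{degrees}
\deg_yP\le1,\qquad\deg_yQ\le2,\qquad\deg_yR\le1.
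\end{equation}
We say that $\theta$ \textsl{vanishes} at a singular point $p$ if $A_0,A_1,A_2$ do. A vector field tangent to a reduced curve is zero at its singular points, so this is equivalent to $R(p)=0$.

\begin{proposition}\label{duality}
We have $\delta=\dim\Theta_2$. If $I$ is a set of simple elliptic points, and no nonzero element of $\Theta_2$ vanishes at all points of $I$, then $Y$ is versal modulo $I$.
\end{proposition}
\begin{proof}
The ring $S'=S/(f,f_y)$ is Gorenstein of dimension one, with canonical module $S'(10+8-4)$. Let $Z'\subseteq W$ be a subscheme defined by a homogeneous ideal $\mathfrak{a}\subseteq S'$. The cokernel of $S_{10}\to H^0(\scrO_{Z'}(10))$ is $H^1_{\mathfrak m}(S'/\mathfrak a)_{10}$. By graded local duality \cite[\S3.6]{BH}, its dual is
$$\operatorname{Hom}_{S'}(S'/\mathfrak a,S'(14))_{-10}=\{P\in S_4: P\mathfrak a=0\}.$$
For $Z'=Z$, Lemmas~\ref{embedded} and~\ref{P} give the first statement.

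For the second, let $Z'\subseteq Z$ be defined by the socle elements $s_i$, $p_i\in I$. A polynomial $P$ as above comes from some $\theta\in\Theta_2$. In the local ring at $p_i$ we have, modulo $f_y$, both $Pf_x\equiv Rf$ and $Ps_i\equiv Mf$ for some $M$. Hence $Rs_if\equiv Mf_xf$, and so $Rs_i\in(f_x,f_y)$. Since $s_i\notin(f_x,f_y)$, we get $R(p_i)=0$. Thus $\theta$ vanishes on $I$, and so $P=0$.
\end{proof}

\subsection{Syzygies of degree one}

\begin{lemma}\label{forms}
For $j=1,2$, we have $\Theta_j\cong H^0(Y_{\rm reg};T_Y(j))$. Moreover $\Theta_1\cong H^0(\hY;\Omega^1_{\hY})$. In particular $\Theta_1=0$ if $k\le2$, and $\dim\Theta_1=1$ if $k=3$.
\end{lemma}
\begin{proof}
By \eqref{euler}, a section of the reflexive sheaf $T_Y(j)$ is a derivation $\xi$ of $S[w]$ of degree $j$ which preserves the ideal $(w^2-f)$, taken modulo multiples of the Euler derivation. There is a unique representative with $\xi(w^2-f)=0$. The polynomials $\xi x_0,\xi x_1,\xi y$ have degree less than $5$, so they lie in $S$. Then $2w\,\xi w=\xi f\in S$ forces $\xi w=0$, so that $\xi\in\Theta_j$. The converse is clear.

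On $Y_{\rm reg}$ we have $T_Y(1)=T_Y\otimes\omega_Y\cong\Omega^1_Y$. Every $1$-form on the smooth locus of a log canonical variety extends holomorphically to a resolution \cite[Theorem 1.4]{GK}. The last statement then follows from Theorem~\ref{FPR}.
\end{proof}

\section{The case $\tau\le23$}\label{small}

By Proposition~\ref{duality}, Theorem~\ref{main}(i) is equivalent to the following.

\begin{theorem}\label{bezout}
If $\Theta_2\ne0$, then $\tau\ge24$.
\end{theorem}
\begin{proof}
Take $\theta\neq0$, so that $P\ne0$. By Lemma~\ref{P}, $P$ annihilates the ideal of $Z$ in $\scrO_W$. Hence $P\cdot\scrO_W$ has length at most $\tau$, and the scheme $V(P,f,f_y)$ has length at least $40-\tau$.

Write $P=GP'$ and $f_y=GH$, with $P'$ and $H$ coprime. Up to a constant, $G$ is monic in $y$, and $P$ is at most linear in $y$. So the degree $g$ of $G$ is $0$ or $2$. The length of $V(GP',f,GH)$ is at most the sum of the lengths of $V(G,f)$ and $V(P',H)$. By B\'ezout's theorem, this sum is
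$$\tfrac12\cdot10g+\tfrac12(4-g)(8-g)=16$$
for both values of $g$. Thus $40-\tau\le16$.
\end{proof}

\begin{remark}
This argument works for arbitrary isolated singularities, and in that generality the bound is sharp. If $h=x_0^3x_1^3(x_0+x_1)^3(x_0-x_1)$, then $w^2=y^5+h$ has three $E_8$ points, so $\tau=24$. The Hamiltonian field of $h$, divided by $x_0^2x_1^2(x_0+x_1)^2$, lies in $\Theta_2$.
\end{remark}

\section{Syzygies near an elliptic singularity}\label{local}

\subsection{Preliminaries on the branch curve}
Let $p=(1:0:0)$ be a singular point, of multiplicity $m$. Locally, $w^2=f$ is of type $T_{2,3,n}$ with $n\geq 6$ if $m=1$, and of type $T_{2,n,n'}$ with $n,n'\ge4$ if $m=2$. A line of the cone meets $B$ in a scheme of length $5$. So no line contains two singular points, and if $m=1$ the line $x=0$ is not tangent to $B$ at $p$. In that case we choose $y$ so that the tangent is $y=0$. If $m=2$, then $p$ is transverse if and only if $f(0,y)\ne y^5$.

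Give $x$ weight $1$ and $y$ weight $e=3-m$, and put $u=y/x^e$. The \textsl{weight} of a function or vector field is the least weight of its terms. The following facts can be read off from the normal forms \cite[\S15]{AGV}; compare \cite[\S4.2]{FPR2}.
\begin{enumerate}
\item[(L1)] The weight of $f$ is $d=2e+2$. Its initial form $\bar f=x^d\phi(u)$ is, up to a constant, a product of three factors $y-cx^2$ if $m=1$, and of four linear forms if $m=2$. No factor is triple, and there is a double factor exactly when $p$ is a cusp.
\item[(L2)] At a cusp, $f\notin(f_x,f_y)$, because the Milnor number exceeds the Tjurina number.
\item[(L3)] At a cusp with $m=1$ and length $r$, we have $n=r+6$. The two Puiseux roots $u_\pm(x)$ of $f(x,x^2u)$ which tend to the double root of $\phi$ differ by a series of order $r/2$ in $x$.
\item[(L4)] If $m=1$, then $\hY$ is the minimal resolution of the blowup with weights $(1,2,3)$ in $(x,y,w)$. A function of $x,y$ vanishes to order at least $N$ along $D$ exactly when its weight is at least $N$.
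\end{enumerate}

\subsection{Restriction to a line}
Fix $\theta\in\Theta_j$, $j\le 2$, and keep the notation of \eqref{field}.

\begin{lemma}\label{weight}
If $p$ is a cusp, then $\theta$ vanishes at $p$. Whenever $\theta$ vanishes at $p$, the field $v$ has positive weight. That is, $P$ has weight at least $2$ and $Q$ has weight at least $e+1$.
\end{lemma}
\begin{proof}
The first statement follows from $vf=Rf$ and (L2). Suppose that $R(p)=0$ and that the initial part of $v$ has weight at most $0$. Then this part annihilates $\bar f$. So it is a polynomial multiple of
$$(\bar f_y\partial_x-\bar f_x\partial_y)/\gcd(\bar f_x,\bar f_y).$$
The weight of this field is the weight of the squarefree part of $\bar f$, minus $e+1$. By (L1) it is positive, unless $m=2$ and $\bar f=\ell_1^2\ell_2^2$. In that case the linear part of $v$ has nonzero eigenvalues $\lambda$ and $-\lambda$. Such a field has only two invariant branches, both smooth \cite[Chapter 1]{Bru}. This is impossible, as $B$ is invariant and has a quadruple point.
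\end{proof}

When $v$ has positive weight, we write its part of weight one in the coordinates $(x,u)$ as
$$x\bigl(a(u)\,x\partial_x+b(u)\,\partial_u\bigr).$$
Equivalently, the part of $P$ of weight $2$ is $x^2a$, and the part of $Q$ of weight $e+1$ is $x^{e+1}(b+eua)$. If $R_1$ is the part of $R$ of weight one, then $vf=Rf$ gives
\begin{equation}\label{lead}
d\cdot a\phi+b\phi'=(R_1/x)\,\phi.
\end{equation}
In particular, $b$ vanishes at every root of $\phi$.

\begin{proposition}\label{key}
Suppose that $\theta$ vanishes at $p$ and is not divisible by $x_1$. Then $p$ is a cusp. If $m=2$, it is not transverse. If $m=1$, and $u_1,u_2$ are the simple and the double root of $\phi$, then
$$a=\alpha u+a(0),\qquad b=-2\alpha(u-u_1)(u-u_2),\qquad\text{with }\alpha\ne0.$$
\end{proposition}
\begin{proof}
By Lemma~\ref{weight} and \eqref{degrees}, there are constants $\alpha,\beta,\gamma$ with
$$P(0,y)=\alpha y,\qquad Q(0,y)=\beta y^2,\qquad R(0,y)=\gamma y,$$
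and $\alpha=0$ if $m=2$. They are not all zero, since otherwise $x_1$ would divide $\theta$.

Suppose that $\alpha\ne0$. Then $m=1$, and both $a=\alpha u+a(0)$ and $b+2ua$ have degree at most one in $u$. So $b$ is a quadratic with leading coefficient $-2\alpha$. It vanishes at the roots of the cubic $\phi$, so $\phi$ has a double root, and $b$ is as stated.

Suppose that $\alpha=0$. Restricting $vf=Rf$ to the line $x=0$ gives
$$\beta yf_y(0,y)=\gamma f(0,y).$$
Hence $f(0,y)$ is a monomial, namely $y^5$, and $\gamma=5\beta\neq0$. So $m=2$ and $p$ is not transverse. It remains to show that $p$ is not simple elliptic. If it were, $\phi$ would be a cubic with distinct roots. As $a$ has degree at most $1$ and $b+ua$ has degree at most $2$, this would force $b=0$. Then the coefficient of $u$ in $a$ would be $\beta$, and \eqref{lead} would give $R_1=4xa$. Thus $\gamma=4\beta$, a contradiction.
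\end{proof}

\subsection{Two points of multiplicity one}
Whenever $m_1=1$ and $k\geq 2$, we take $p_1=(1:0:0)$, $p_2=(0:1:0)$ and $\Gamma=\{y=0\}$. If also $m_2=1$, the tangent direction of $B$ at $p_2$ is that of a conic $y=\varepsilon x_0x_1$. Following \cite{FPR2}, we call the two points \textsl{matched} if $\varepsilon=0$.

\begin{lemma}\label{matched}
The points are matched if and only if some positive multiple of $L-D_1-D_2$ is effective. In this case $f\equiv c\,x_0^4x_1^4y\pmod{y^2}$ with $c\ne0$. If $k=2$, the points are matched if and only if $\hY$ is a blown up Enriques surface.
\end{lemma}
\begin{proof}
The weight at $p_1$ of a monomial is its degree minus its exponent of $x_0$. The same holds at $p_2$, with $x_1$ in place of $x_0$ and $y-\varepsilon x_0x_1$ in place of $y$.

If $\varepsilon=0$, then $y$ is a section of $2(L-D_1-D_2)$ by (L4). Also, by (L1), $f$ has degree at most $4$ in each of $x_0$ and $x_1$. This gives the congruence, and $c\ne0$ because $f$ is squarefree.

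Conversely, multiply a nonzero section of $N(L-D_1-D_2)$ by its conjugate under $w\mapsto-w$. The result is a nonzero $g\in S_{2N}$ of weight at least $2N$ at both points. So $g$ lies in $\Cee[x_1,y]$ and in $\Cee[x_0,y-\varepsilon x_0x_1]$. Setting $x_0=0$ shows that $g$ is a multiple of $y^N$, and hence $\varepsilon=0$.

If $k=2$, then $L-D_1-D_2=K_{\hY}$, and the last statement follows from Theorem~\ref{FPR}.
\end{proof}

\section{The case $k\le2$}\label{two}

In this section $k\le2$; this is automatic if $Y$ has a cusp. Suppose that $\theta\in\Theta_2$ is nonzero. Since $\Theta_1=0$ by Lemma~\ref{forms}, no linear form divides $\theta$.

\subsection{Simple elliptic points and transverse cusps}
By Proposition~\ref{key}, $\theta$ does not vanish at any simple elliptic point. By Lemma~\ref{weight} and Proposition~\ref{key}, $Y$ has no transverse cusp of multiplicity $2$. In view of Proposition~\ref{duality}, this proves Theorem~\ref{main}(iii) and (ii)(a).

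\subsection{Two cusps: the case $(m_1,m_2)=(1,2)$}\label{case12}
By Lemma~\ref{weight}, the binary quartic $A_2(x_0,x_1,0)$ vanishes to order at least $3$ at $p_1$ and at least $2$ at $p_2$. So it is zero, and $y$ divides $Q$. At $p_1$ this gives $b(0)=0$, and hence $\phi(0)=0$ by Proposition~\ref{key}. But $f(x_0,x_1,0)$ is divisible by $x_1^6$ and by $x_0^4$, so it equals $\phi(0)x_0^4x_1^6$. Thus $\Gamma\subseteq B$. This proves (ii)(b).

\subsection{Two cusps: blown up Enriques surfaces}
Here the points are matched. By Lemma~\ref{matched}, the simple root of $\phi$ is $u_1=0$ at both of them. As in \S\ref{case12}, $y$ divides $Q$. We compute the residue at $p_1$ of the $1$-form
$$\eta=\frac{v(y)/y}{v(x)}\,dx\Big|_{\Gamma}.$$

Write $v/x=\tilde a(x,u)\,x\partial_x+\tilde b(x,u)\,\partial_u$, where $\tilde a,\tilde b$ are polynomials restricting to $a,b$ on $x=0$. Since $v$ is tangent to the branches in (L3),
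$$\tilde b(x,u_\pm)=xu_\pm'(x)\,\tilde a(x,u_\pm).$$
Subtract these two equations, divide by $u_+-u_-$, and let $x\to0$. The result is $b'(u_2)=\frac{r_1}{2}a(u_2)$. By Proposition~\ref{key}, this says that
$$a(0)=-\alpha u_2(r_1+4)/r_1\neq0.$$
On $\Gamma$ we have $v(x)=a(0)x^2+\cdots$ and $v(y)/y=(b'(0)+2a(0))x+\cdots$, where $b'(0)=2\alpha u_2$. Therefore
$$\Res_{p_1}\eta=2-\frac{2r_1}{r_1+4}=\frac{8}{r_1+4}.$$

The coordinates at $p_2$ are $1/x$ and $y/x^2$. The form defined in the same way from these is $\eta-2\,dx/x$, and by symmetry its residue at $p_2$ is $8/(r_2+4)$. The binary quartic $P|_\Gamma$ is nonzero and has double zeros at $p_1$ and $p_2$, so $\eta$ has no other poles. The residue theorem now gives
$$\frac8{r_1+4}+\frac8{r_2+4}=2,$$
that is, $r_1r_2=16$. This proves (ii)(c).

\begin{example}\label{counter}
Let
$$h=x_0^2x_1^2+y(x_0^2+x_1^2),\qquad f=\tfrac12\,y(h-y^2)(h-2y^2).$$
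For $y=1$, the function $h=(1+x_0^2)(1+x_1^2)-1$ has critical values $0$ and $-1$. So $B$ is smooth away from $y=0$. On $y=0$ we have $f_y=\frac12x_0^4x_1^4$, so the only singular points are $(1:0:0)$ and $(0:1:0)$. At each of them, $B$ has the three smooth branches
$$y=0,\qquad y=-x^2+2x^4+\cdots,\qquad y=-x^2+3x^4+\cdots.$$
Thus $w^2=f$ is an I-surface with two cusps $T_{2,3,10}$, of multiplicity $1$ and length $4$. They are matched, so $\hY$ is a blown up Enriques surface. The derivation $h_{x_1}\partial_{x_0}-h_{x_0}\partial_{x_1}$ has degree $2$ and annihilates $h$ and $y$, hence also $f$. So $\delta\ne0$.
\end{example}

\begin{remark}
The proof of \cite[Theorem 4.16]{FG} relies on the nondegeneracy of the lattice of anti-invariant classes supported on the preimage of the two cycles in the $K3$ cover. But each cycle has connected preimage. So one intersection number around each cycle has the opposite sign to the one used there. For $r_1,r_2\ge3$, the Gram determinant is then $\pm2^{r_1+r_2}(16-r_1r_2)$, in agreement with the calculation above.
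\end{remark}

\section{The case $k=3$}\label{three}

\subsection{The failure of versality}
By Lemma~\ref{forms}, $\Theta_1$ is spanned by one derivation $\theta_1$. Its coefficients have no common factor: otherwise we could replace that factor by any other form of the same degree, and $\dim\Theta_1$ would be at least $2$.

Let $\theta\in\Theta_2$. The coefficient vectors of $\theta_1$ and $\theta$ are both orthogonal to $(f_0,f_1,f_y)$, whose entries have no common factor. So their cross product is a polynomial multiple of $(f_0,f_1,f_y)$. Its last entry has degree $5$, while $f_y$ has degree $8$, so the cross product is zero. Hence $\Theta_2=S_1\cdot\theta_1$ and $\delta=2$.

The $p_i$ are simple elliptic, so by Proposition~\ref{key} $\theta_1$ vanishes at none of them. A nonzero linear form vanishes at no more than one of them. By Proposition~\ref{duality}, $Y$ is versal modulo any two of the $p_i$.

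\subsection{Smoothing one point}
Let $Y_t$ be as in Theorem~\ref{main}(iv). By Theorem~\ref{FPR}, we may assume that $m_1=m_2=1$.

We claim that, for small $t$, the points $p_1,p_2$ are matched on $Y_t$ if and only if they are matched on $Y$. Choose the coordinates continuously in $t$. If $\varepsilon(0)\ne0$, then $\varepsilon(t)\neq0$. Suppose that $\varepsilon(0)=0$. In the chart $x_1=1$, write the equation of the branch curve of $Y_t$ as
$$\sum_{i+2j\ge6}c_{ij}(t)\,x_0^i(y-\varepsilon x_0)^j.$$
Its restriction to $y=0$ has a zero of order at least $6$ at $p_1$, so it has degree at most $4$ in $x_0$. The coefficient of $x_0^5$ is $-\varepsilon\,(c_{41}+O(\varepsilon))$, and $c_{41}(0)\ne0$ by Lemma~\ref{matched}. So $\varepsilon(t)=0$, which proves the claim.

By Lemma~\ref{matched}, then, $\hY_t$ is a blown up Enriques surface exactly when a positive multiple of $L-D_1-D_2=K_{\hY}+D_3$ is effective. Let $\rho\colon\hY\to E$ be the ruling and $F$ a general fiber. If $D_3$ is a section, then $(K_{\hY}+D_3)\cdot F=-1$, and no positive multiple is effective. Otherwise $D_3\to E$ is \'etale of degree at least $2$, so some nontrivial torsion line bundle $\lambda$ on $E$ becomes trivial on $D_3$. The group $H^1(\hY;K_{\hY}+\rho^*\lambda)$ is dual to $H^1(E;\lambda^{-1})=0$. By the adjunction sequence, $H^0(\hY;K_{\hY}+D_3+\rho^*\lambda)$ maps onto $H^0(\scrO_{D_3})$. So a multiple of $K_{\hY}+D_3$ is effective.

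Finally, suppose that $m_3=2$. The preimage in $Y$ of the line through $p_3$ is a rational curve $w^2=y^4(y-c)$. Its proper transform $C\in|L-D_3|$ lies in a fiber of $\rho$. Hence $D_3\cdot F\ge D_3\cdot C=2$, and $D_3$ is not a section. This completes the proof of Theorem~\ref{main}. \qed

\section{Comparison with the results of Friedman and Griffiths}\label{compare}

The numbered statements cited in this section are those of \cite{FG}.

\smallskip
\noindent\textbf{Irreducible exceptional curves.} If $k\le2$ and all $D_i$ are irreducible, then $\tau\le20$. So (i) gives Corollary 3.8, Theorems 4.5 and 4.15, and Propositions 5.5, 5.11 and 5.19.

\smallskip
\noindent\textbf{One cusp of multiplicity one.} Here $\tau=9+r$, so the condition $r\le14$ in Corollary 3.10 is exactly $\tau\le23$.

\smallskip
\noindent\textbf{A cusp of multiplicity two.} Theorem 4.6 (see Remark~\ref{tacnode} below) and Corollary 5.7(i) assume that the image of $D_i$ is nodal after the exceptional curve $C\in|L-D_i|$ is contracted. Then $C$ meets $D_i$ in two distinct points. As $C$ is the proper transform of $w^2=y^4(y-c)$, this means that $c\ne0$. So $p_i$ is transverse, and (ii)(a) applies.

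\smallskip
\noindent\textbf{Two cusps, otherwise.} Theorem 4.16, once corrected, is (ii)(c). In Proposition 5.12(i), number the points so that $(m_1,m_2)=(1,2)$. The hypothesis is that $\hY$ is the blowup, at two distinct points, of an elliptic surface whose anticanonical class pulls back to $L-D_1$. The exceptional curves then satisfy $C_1+C_2\in|2L-2D_1-D_2|$. So the pullback of $\Gamma$ is $C_1+C_2+2D_1+D_2$. Since $C_1$ appears with coefficient one, $\Gamma$ is not in the branch locus, and (ii)(b) applies.

\smallskip
\noindent\textbf{A cusp and a simple elliptic point.} A cusp deforms locally to a simple elliptic singularity of the same multiplicity, by perturbing $\bar f$. So (iii) gives Theorem 4.17, Corollary 5.7(ii) and Proposition 5.12(ii).

\smallskip
\noindent\textbf{Three points.} Theorem 7.3 follows from (iv).

\smallskip
Many of these results are also stated in \cite{FG} as the vanishing of $H^2(\hY;T_{\hY}(-\log D')(-D''))$, where $D=D'+D''$ is a partition of the $D_i$. This form follows too. The dual group is
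$$H^0\bigl(\hY;T_{\hY}(-\log D')(2L-D)\bigr),$$
which embeds in $\Theta_2$ by Lemma~\ref{forms}. For an element of the image, the field $v$ raises the order of vanishing along $D'$. As $v(w)=\frac12Rw$, the derivation vanishes at the points of $\pi(D')$. In each case we have shown that such a derivation is zero.

\begin{remark}\label{tacnode}
The proof of \cite[Theorem 4.6]{FG} takes the hypothesis of that theorem to mean that $C+D$ is nodal, and we have read it in the same way. Taken literally, the hypothesis also allows a cusp with two adjacent $(-3)$-curves, with $C$ passing through a point where they meet. Such a cusp is not transverse. It is covered by Theorem~\ref{main}(i) if $r\le15$. For larger $r$, neither the argument of \cite{FG} nor ours applies to it.
\end{remark}

\end{document}
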